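\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Negative order wave equations with arbitrary data]{Inverse scattering
method for negative order wave equations with arbitrary data: two evolution
laws and the lifespan of localized solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy problem for the $n$-component negative first order
Ablowitz--Kaup--Newell--Segur equation is solved for all rapidly decreasing
data, with no assumption on eigenvalues or spectral singularities. The
equation contains the Klein--Gordon equation coupled with a scalar field (CKG)
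and the negative order modified Korteweg--de Vries (nmKdV) equation. The
solution is given by a Gel'fand--Levitan--Marchenko equation, whose degenerate
case is the $N$-soliton formula. Necessary and sufficient conditions are found
for the solution to be integrable, or rapidly decreasing, at a later time. If
the scattering coefficient $b$ vanishes at the origin, the familiar evolution
law holds, and the order of the zero fixes the exact spatial decay. If it does
not, the solution is localized exactly up to a time $T_*$ determined by the
coefficient $a$. Until then the scattering data obey a second law, under which
$a$ is not conserved.
\end{abstract}
\maketitle

\section{Introduction}

The inverse scattering method solves a nonlinear equation in three steps. One
computes the scattering data of the initial function, evolves them in time,
and recovers the solution from a Gel'fand--Levitan--Marchenko (GLM) equation.
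For flows of negative order, such as the sine-Gordon equation in light-cone
variables [1], the second step is delicate. The time factor $e^{it/2\mu}$ has
an essential singularity on the continuous spectrum, and the solution may
leave the class in which scattering data are defined.

Consider the negative first order Ablowitz--Kaup--Newell--Segur (AKNS) equation
\begin{equation}\label{eq}
r_{tx}=r+\eps\,r\int_x^\infty (r^*r)_t\,dx'
+\eps\Big(\int_x^\infty (rr^*)_t\,dx'\Big)r,\qquad r(x,0)=r_0(x),
\end{equation}
where $r(x,t)\in\mathbb C^n$ is a column, $\eps=\pm1$ and $t\ge0$. For $n=1$
and real $r$ it becomes
\begin{equation}\label{scalar}
r_{tx}=\pm2r\int_x^\infty (r^2)_t\,dx'+r .
\end{equation}
This is the CKG equation for the upper sign and the nmKdV equation for the
lower sign.

Ismailov and Sabaz [2] derive an evolution law of the scattering data for
\eqref{scalar}. From the GLM equation they obtain the $N$-soliton solutions
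with simple imaginary eigenvalues. The case $n=2$, $\eps=1$ is treated by the
same method in [3], and scalar solitons with multiple poles are constructed in
[4]. In these derivations the solution is supposed to decay at both ends of the
axis for all times.

This supposition can fail. The role of the point $\mu=0$ was discussed formally
by Kaup and Newell [5], and a related integral constraint enters the
well-posedness theory of [6]. The closest rigorous work is that of Li and
Miller [7] on the sharp-line Maxwell--Bloch system, which is \eqref{eq} with
$n=1$, $\eps=1$. They take data supported on a half-line and having neither
eigenvalues nor spectral singularities. They prove that integrability is
generically lost at once, and they describe the tail through the first
nonvanishing derivative of the reflection coefficient at the origin. Their
assumptions exclude all solitons.

Our aim is to treat every rapidly decreasing $r_0$, for every $n$ and both
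signs. We show that the solution is always given by a GLM equation. The main
result, Theorem 4, says that exactly one of the following occurs, where $a$ and
$b$ are the scattering coefficients of $r_0$.
\begin{itemize}
\item All derivatives of $b$ vanish at $\mu=0$, together with $b$ itself. Then
$r$ is rapidly decreasing for all $t$, and the law of [2] holds.
\item $b$ has a zero of finite order $d\geq 1$ at $\mu=0$. Then the law of [2]
holds, and for each $t>0$ the solution decays exactly like $|x|^{-d/2-3/4}$ as
$x\to-\infty$.
\item $b(0)\ne0$. Then $r$ is rapidly decreasing for $t\le T_*$ and is not
integrable for any $t>T_*$. Here $T_*\ge0$ is the largest $T$ such that
$e^{iT/2\mu}a(\mu)$ is bounded in the upper half-plane.
\end{itemize}
We construct data with $T_*>0$. For them the mass $\int|r|^2dx$ decreases
linearly until $T_*$, and the scattering data follow a different law, which is
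nonlinear when $n\ge2$. Thus the invariance of $a$ stated in [2, Theorem 1]
does not hold for all rapidly decreasing solutions of CKG.

Two of our tools have known sources. Cutting off the potential to avoid
spectral singularities is an idea of Zhou [8]. Reading the time part of the Lax
pair as an inverse spectral problem is an idea from boundary value problems,
see [9], and we use it through an analogue of Simon's $A$-amplitude [10].

The paper is arranged as follows. Section 2 gives the Lax pair and the
existence of solutions. In Section 3 the GLM equation is derived without
spectral assumptions. Section 4 establishes the two evolution laws. Section 5
contains the tail asymptotics, the main theorem and examples.

\section{Negative First Order AKNS Equations}

We write $O(|x|^{-\infty})$ for a quantity that is $O(|x|^{-q})$ for every $q$.
A continuous function of this size is called \emph{rapidly decreasing}, and
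$r_0$ is always such a function. A \emph{solution} of \eqref{eq} has continuous
$r,r_t,r_{tx}$, and $r,r_t=O(x^{-\infty})$ as $x\to+\infty$, uniformly for
bounded $t$. Nothing is assumed as $x\to-\infty$.

Vectors and matrices of size $1+n$ are split into blocks of sizes $1$ and $n$.
Put $e_1=(1,0)^T$ and
\[
Q=\begin{pmatrix}0&-\eps r^*\\ r&0\end{pmatrix},\qquad
\Pi=\diag(0,I),\qquad \Sigma=\diag(1,\eps I).
\]
Let $g_x=Qg$ with $g\to I$ as $x\to+\infty$. Then $g^*\Sigma g=\Sigma$. Set
\[
v=ge_1,\qquad H=g\Pi g^{-1}=I-vv^*\Sigma,\qquad \tilde H=g^{-1}\Pi g ,
\]
so that $|v_1|^2+\eps|v_2|^2=1$ and $H_x=[Q,H]$.

\begin{proposition}
Equation \eqref{eq} is equivalent to
\begin{equation}\label{first}
r_t=\bar v_1v_2,\qquad\text{that is,}\qquad Q_t=[H,\Pi].
\end{equation}
Every solution satisfies
\begin{equation}\label{mass}
\int_x^\infty|r(x',T)|^2dx'+\int_0^T|v_2(x,t)|^2dt=\int_x^\infty|r_0|^2dx' .
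\end{equation}
\end{proposition}

\begin{proof}
Let
\[
\hat H=\begin{pmatrix}-\eps\int_x^\infty(r^*r)_t&-\eps r_t^*\\
-r_t&I+\eps\int_x^\infty(rr^*)_t\end{pmatrix}.
\]
The diagonal blocks of $\hat H_x=[Q,\hat H]$ hold identically. The other two
blocks are \eqref{eq} and its adjoint. Since $\hat H\to\Pi$ at $+\infty$,
\eqref{eq} is equivalent to $\hat H=H$, which gives \eqref{first}. Conversely,
\eqref{first} says that the off-diagonal blocks of $H$ and $\hat H$ agree.
Integrating $H_x=[Q,H]$ shows that the diagonal blocks agree too. The identity
$\hat H_{11}=H_{11}=\eps|v_2|^2$ gives \eqref{mass}.
\end{proof}

Throughout the paper
\[
z=\frac{i}{2\mu},\qquad z^{-1}=-2i\mu ,
\]
so the half-plane $\im\mu>0$ corresponds to $\re z>0$. Equation \eqref{first}
is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
u_x=(z^{-1}\Pi+Q)u,\qquad u_t=zHu .
\end{equation}
Let $P=g^{-1}g_t$. Then $P_x=g^{-1}Q_tg=[\Pi,\tilde H]$ and $P\to0$ at
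$+\infty$. Hence $P$ has the same form as $Q$, with a column $p$ in place of
$r$, and
\begin{equation}\label{px}
p_x=\tilde H_{21},\qquad p_{xx}=\big(g^{-1}[\Pi,Q]g\big)_{21}.
\end{equation}
For $\nu=g^{-1}u$ the Lax pair becomes
\begin{equation}\label{gauge}
\nu_x=z^{-1}\tilde H\nu,\qquad \nu_t=(z\Pi-P)\nu .
\end{equation}
Define $G(x,t,z)$ by $G_t=zHG$, $G(x,0,z)=I$. It is entire in $z$, and
$G^*\Sigma G=\Sigma$ for imaginary $z$. By \eqref{gauge}, $e^{-zt}G$ is bounded
in $\re z\ge0$ for fixed $x$ and $t$.

\begin{proposition}
For every rapidly decreasing $r_0$ there is a solution for all $t\ge0$.
\end{proposition}

\begin{proof}
Suppose first that $r_0=0$ for $x\ge X_1$, and put $r=0$ there. On each space
$C[X,X_1]$, \eqref{first} is an ordinary differential equation in $t$ with a
locally Lipschitz right side. By \eqref{mass},
\[
\int_x^\infty|r|\,dx'\le h(x):=\sum_{j\ge0}
\Big(\int_{x+j}^\infty|r_0|^2dx'\Big)^{1/2}.
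\]
Hence $|g-I|\le e^h-1$ and $|r_t|\le e^h(e^h-1)$, so the solution is global.
For general $r_0$, apply this to cut-offs of $r_0$. The bounds are uniform, and
$h=O(x^{-\infty})$ at $+\infty$. They also bound $g_x$ and $g_t$ locally, so
the functions $r_t$ are equicontinuous. A subsequence converges to a solution.
\end{proof}

Uniqueness will follow from Theorem 1.

\section{Zakharov--Shabat System without Spectral Assumptions}

For real $\mu$ let $M=(m,\tilde m)$ be the Jost matrix, defined by
\[
M_x=z^{-1}[\Pi,M]+QM,\qquad M\to I\quad(x\to+\infty).
\]
Here $m$ is one column. We have $\det M=1$, $M^{-1}=\Sigma M^*\Sigma$ and
$M|_{\mu=0}=g$. The column $m$ satisfies
\begin{equation}\label{volt}
m_1=1+\eps\int_x^\infty r^*m_2\,dx_1,\qquad
m_2=-\int_x^\infty e^{2i\mu(x_1-x)}r\,m_1\,dx_1 .
\end{equation}
Iteration gives
\begin{equation}\label{series}
m_2=-\sum_{j\ge0}(-\eps)^j\int_{x<x_1<\dots<x_{2j+1}}
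r(x_1)r^*(x_2)\cdots r(x_{2j+1})\,e^{2i\mu(s-x)},
\end{equation}
where $s=x_1-x_2+\dots+x_{2j+1}$ lies in $[x_1,x_{2j+1}]$. There are similar
series for $m_1$ and $\tilde m$.

Let $\mathcal W_+$ be the Wiener algebra of functions
$c+\int_0^\infty f(s)e^{2i\mu s}ds$ with $f\in L^1$. The series show that the
entries of $m$ and $\tilde m^*$ belong to $\mathcal W_+$, and that
\begin{equation}\label{tri}
m_2=-\int_0^\infty k(x,s;t)e^{2i\mu s}ds,\qquad
\tilde m_2=I+\int_0^\infty\tilde k(x,s;t)e^{-2i\mu s}ds .
\end{equation}
All kernels of $M-I$ lie in $L^1\cap L^2$, the kernel $k$ is continuous, and
$k(x,0;t)=r(x,t)$.

For a solution of \eqref{eq}, the matrix $M_t-z(HM-M\Pi)$ satisfies the same
equation in $x$ as $M$ and tends to zero at $+\infty$. So it vanishes, and
\begin{equation}\label{evol}
M(x,t)=G(x,t,z)\,M(x,0)\,e^{-zt\Pi}.
\end{equation}
In particular $m(x,t)=Gm(x,0)$, and this extends to $\im\mu>0$.

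If $r(\cdot,t)$ is integrable, the scattering coefficients are defined by
\begin{equation}\label{ab}
m=\begin{pmatrix}a(\mu,t)\\ b(\mu,t)e^{-2i\mu x}\end{pmatrix}+o(1),
\qquad x\to-\infty,\quad \mu\in\mathbb R .
\end{equation}
They are continuous, $a\in\mathcal W_+$, $a(\infty)=1$ and
$|a|^2+\eps|b|^2=1$. For $\im\mu>0$ we have $m\to ae_1$. We write $a(\mu)$ and
$b(\mu)$ when $t=0$. These two functions are smooth, and
$b=\int B(s)e^{2i\mu s}ds$, where all moments of $|B|$ are finite. For
\eqref{scalar}, our $a$ is that of [2], and our $b$ is minus the complex
conjugate of theirs.

We now construct the GLM kernel of $r_0$. Denote by $\mathcal H^2_\pm$ and
$\mathcal H^\infty_\pm$ the Hardy spaces of the upper and lower half-planes.

\begin{lemma}
For each $X$ there is a row $R(\mu)=-\eps\int\Omega_0(s)^*e^{-2i\mu s}ds$ with
$\Omega_0\in L^1\cap L^2$ such that, at $t=0$,
\begin{equation}\label{chi}
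\tilde m+m\,e^{2i\mu x}R\in\mathcal H_+^\infty\qquad\text{for all }x\ge X .
\end{equation}
For $s>X$ the function $\Omega_0(s)$ does not depend on the choice of $X$ or $R$.
\end{lemma}

\begin{proof}
Let $L=\eps\tilde m^*\Sigma$ be the last $n$ rows of $M^{-1}$. Its entries lie
in $\mathcal W_+$. It solves a linear equation in $x$ and tends to $(0,I)$, so
it has rank $n$ for $\im\mu\ge0$ and at $\mu=\infty$. By Wiener's theorem, its
minors of order $n$ generate the unit ideal of $\mathcal W_+$. Hence at $x=X$
it has a right inverse $\chi^0$ over $\mathcal W_+$.

Put $E=(0,I)^T$ and $\chi=E+\chi^0(I-LE)$. Then $L\chi=I$ and
$\chi-E\in L^2$. Therefore
\[
\chi=MM^{-1}\chi=\tilde m+me^{2i\mu X}R,\qquad
R=e^{-2i\mu X}m^*\Sigma\chi ,
\]
and $R$ has the required form. The left side of \eqref{chi} solves
$\chi_x=(2i\mu(I-\Pi)+Q)\chi$. The propagator of this equation from $X$ to
$x\ge X$ lies in $\mathcal H^\infty_+$, which proves \eqref{chi}.

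Finally, $m$ has no zeros for $\im\mu\ge0$ or at $\infty$, so it has a left
inverse over $\mathcal W_+$. Thus two rows satisfying \eqref{chi} at a point
$x$ differ by an element of $e^{-2i\mu x}\mathcal H_+^\infty$. Their kernels
then agree for $s>x$.
\end{proof}

In this way $r_0$ determines $\Omega_0$ on the whole axis. Define
\begin{equation}\label{Omega}
\Omega(s,t)=\Omega_0(s)-\int_0^\infty\sqrt{t/y}\,J_1(2\sqrt{ty})\,
\Omega_0(s+y)\,dy ,
\end{equation}
where $J_k$ denotes the Bessel function.

\begin{theorem}
Let $r_0$ be rapidly decreasing. For all $x\in\mathbb R$ and $t\ge0$ the GLM
equation
\begin{equation}\label{glm}
k(s)+\eps\int_0^\infty\!\!\int_0^\infty k(s'')\,\Omega(x+s''+s',t)^*\,
\Omega(x+s'+s,t)\,ds''ds'=\Omega(x+s,t)
\end{equation}
has a unique solution in $L^2(0,\infty)$. This solution is continuous. The
Cauchy problem \eqref{eq} has exactly one solution, namely $r(x,t)=k(0)$.
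\end{theorem}

\begin{proof}
Let $r$ be any solution, and take $X\le x$. Multiply \eqref{chi} by
$e^{-zt}G\in\mathcal H_+^\infty$ and use \eqref{evol}. This gives
$\tilde m+m\hat R\in\mathcal H^\infty_+$ at time $t$, where
$\hat R=e^{2i\mu x-zt}R$. Since
\[
e^{-zt}=1-\int_0^\infty\sqrt{t/y}\,J_1(2\sqrt{ty})\,e^{2i\mu y}dy ,
\]
we have $\hat R=-\eps\int\Omega(x+s,t)^*e^{-2i\mu s}ds$. Put
\[
S_+=\begin{pmatrix}1&\hat R\\0&I\end{pmatrix},\qquad
S_-=\begin{pmatrix}1&0\\-\eps\hat R^*&I\end{pmatrix},\qquad
\mathcal M_\pm=MS_\pm .
\]
Then $\mathcal M_+\in\mathcal H_+^\infty$ and $\det\mathcal M_+=1$. Also
$\mathcal M_-=\Sigma(\mathcal M_+^{-1})^*\Sigma$. So $\mathcal M_\pm$ and
$\mathcal M_\pm^{-1}$ belong to $\mathcal H_\pm^\infty$. By \eqref{tri}, the
last $n$ rows of $\mathcal M_\pm$ give, for $s>0$,
\begin{align*}
\tilde k(s)&=-\eps\int_0^\infty k(s')\,\Omega(x+s+s',t)^*ds',\\
k(s)&=\Omega(x+s,t)+\int_0^\infty\tilde k(s')\,\Omega(x+s+s',t)\,ds' .
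\end{align*}
Both integral operators are bounded on $L^2$, because $\hat R$ is bounded.
Eliminating $\tilde k$ shows that the kernel $k(x,\cdot\,;t)$ solves
\eqref{glm}.

Now let $k\in L^2$ be one component of a solution of the homogeneous equation.
Put $u_1=\int_0^\infty ke^{2i\mu s}ds$, and let $-u_2$ be the projection of
$u_1\hat R$ onto $\mathcal H^2_-$. The row $u=(u_1,u_2)$ satisfies
$uS_+\in\mathcal H^2_+$ by construction, and $uS_-\in\mathcal H^2_-$ by the
equation. Hence $uM^{-1}=uS_\pm\mathcal M_\pm^{-1}$ lies in both
$\mathcal H^2_+$ and $\mathcal H^2_-$, and so $u=0$.

Thus \eqref{glm} determines $r$ from $r_0$. Existence is Proposition 2.
\end{proof}

\begin{remark}
Suppose that $\Omega_0(s)=\sum_{j=1}^N\omega_je^{-2\kappa_js}$ with distinct
$\kappa_j$, $\re\kappa_j>0$. This is the reflectionless kernel with simple
eigenvalues. Put $\phi_j=\omega_je^{-2\kappa_jx-t/2\kappa_j}$. Then
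\eqref{Omega} gives $\Omega(x+s,t)=\sum\phi_je^{-2\kappa_js}$, and \eqref{glm}
reduces to
\[
r=\sum_jc_j,\qquad c_j+\eps\sum_{i,l}
\frac{c_l\,\phi_i^*\phi_j}{4(\kappa_l+\bar\kappa_i)(\bar\kappa_i+\kappa_j)}
=\phi_j .
\]
Up to normalization, this is the $N$-soliton formula of [2, 3].
\end{remark}

\section{Evolution of the Scattering Data}

Define
\begin{equation}\label{Tstar}
T_*=\sup\{T\ge0:\ e^{zT}a(\mu)\text{ is bounded for }\im\mu>0\}.
\end{equation}
If $T_*>0$, then $a(0)=0$, so $\eps=1$ and $|b(0)|=1$. In that case the
Phragm\'en--Lindel\"of principle gives $|e^{zT}a|\le1$ for $T<T_*$. Hence $T_*$
is finite, and the same bound holds for $T=T_*$.

\begin{lemma}
If $0<T\le T_*$, then for every $x$
\begin{equation}\label{key}
\int_0^T|v_1(x,t)|^2dt\le\int_{-\infty}^x|r_0|^2dx' .
\end{equation}
\end{lemma}

\begin{proof}
Here $\eps=1$. Let $\ell(x,\mu)$ be the row that solves
$\ell_x=-\ell(z^{-1}\Pi+Q)$ at $t=0$ and tends to $e_1^T$ as $x\to-\infty$.
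Its entries lie in $\mathcal W_+$, and $\ell=e_1^T$ at $z=0$. Moreover
$\ell m=a$ at $t=0$, and $|\ell|=1$ for real $\mu$. Fix $x$ and put
$f(t,z)=e^{zt}\ell\,G^{-1}$. Then
\begin{equation}\label{f}
f_t=zfvv^*,\qquad f\,m(x,t)=e^{zt}a .
\end{equation}

We claim that $|f|\le1$ for $\re z\ge0$ and $t\le T$. Write $fg=(f_1,f_2)$ and
$\nu=g^{-1}m$. By \eqref{f},
\[
(f_2)_t=-f_1p^*,\qquad |f_1\nu_1+f_2\nu_2|\le1 .
\]
As $z\to\infty$ in $\re z\ge0$, we have $\nu\to e_1$ uniformly in $t$. So
$|f_1|\le2+2|f_2|$ for large $|z|$, and Gronwall's inequality bounds $f$ there.
Therefore $f$ is bounded in the whole half-plane. Since $|f|=1$ on the
imaginary axis, the claim follows.

Now let $z>0$. By \eqref{f}, $\partial_t|f|^2=2z|fv|^2$. Also
$\partial_x|\ell|^2=-2z^{-1}|\ell_2|^2$. Hence
\[
\int_0^T|fv|^2dt\le\frac{1-|\ell|^2}{2z}=\int_{-\infty}^x|z^{-1}\ell_2|^2dx' .
\]
Let $z\downarrow0$. Then $fv\to v_1$ uniformly in $t$. We have
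\[
z^{-1}\ell_2(x')=\int_{-\infty}^{x'}z^{-1}e^{-(x'-x_1)/z}\,\ell_1r_0^*\,dx_1 ,
\]
and $\ell_1\to1$ uniformly. So $z^{-1}\ell_2\to r_0^*$ in $L^2$, which proves
\eqref{key}.
\end{proof}

\begin{theorem}
Let $r_0$ be rapidly decreasing. Then for all $t\ge0$
\begin{equation}\label{masslaw}
\int|r(x,t)|^2dx=\int|r_0|^2dx-\min(t,T_*).
\end{equation}

\emph{(a)} Let $T_*>0$. For $0\le t\le T_*$ the solution is rapidly decreasing,
uniformly in $t$. The vector $\xi(t)=b(0,t)$ has length one, and for real
$\mu\neq0$
\begin{equation}\label{law2}
a(\mu,t)=e^{it/2\mu}a(\mu),\qquad
\partial_tb(\mu,t)=\frac{i}{2\mu}\big(I-\xi(t)\xi(t)^*\big)b(\mu,t).
\end{equation}

\emph{(b)} Suppose that $r(\cdot,t)$ is integrable for some $t>T_*$. Then
$T_*=0$ and $b(0)=0$, and at this time
\begin{equation}\label{law1}
a(\mu,t)=a(\mu),\qquad b(\mu,t)=e^{it/2\mu}b(\mu).
\end{equation}
\end{theorem}

\begin{proof}
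(a) By \eqref{first}, $|r_t|\le|v_1|$. So \eqref{key} gives
\[
|r(x,t)-r_0(x)|^2\le T_*\int_{-\infty}^x|r_0|^2dx',\qquad t\le T_* .
\]
This proves the rapid decrease. It follows that $v(x,t)$ converges uniformly as
$x\to-\infty$ to the column $(a(0,t),b(0,t))$. By \eqref{key}, $a(0,t)=0$.
Thus $|v_2|\to1$, and \eqref{mass} gives \eqref{masslaw} for $t\le T_*$. Also
$H\to\diag(1,I-\xi\xi^*)$ uniformly. Passing to the limit in $m(x,t)=Gm(x,0)$
and using \eqref{ab}, we obtain \eqref{law2}.

Next we prove \eqref{masslaw} at a time $T>T_*$. By \eqref{mass}, the loss of
mass on $[0,T]$ is
\[
\Delta=\lim_{x\to-\infty}\int_0^T|v_2(x,t)|^2dt ,
\]
and $\Delta\ge T_*$ by (a). Since $|H|\le C(1+|v_2|^2)$, \eqref{mass} also
gives $|G(x,T,z)|\le e^{C|z|}$ uniformly in $x$. Choose $x_j\to-\infty$ such
that $G(x_j,T,\cdot)$ converges locally uniformly to an entire function
$G_\infty$.

Let $\im\mu>0$. Then $m(x_j,T)\to aG_\infty e_1$. The function
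\[
x\mapsto|r(x,T)|\int_{-\infty}^xe^{-2(x-x_1)\im\mu}|r(x_1,T)|\,dx_1
\]
is integrable, because $r(\cdot,T)\in L^2$. By \eqref{volt} and Gronwall's
inequality, $m_1(\cdot,T)$ is bounded. Then \eqref{volt} shows that
$m_2(x,T)\to0$ as $x\to-\infty$. Therefore $G_\infty e_1=\gamma(z)e_1$ for a
scalar entire function $\gamma$ of exponential type.

We have $|\gamma|=1$ on the imaginary axis. So
$\gamma(z)\overline{\gamma(-\bar z)}=1$, and $\gamma$ has no zeros. Moreover
$\gamma(0)=1$ and $\gamma'(0)=\lim\int_0^TH_{11}dt=\eps\Delta$. Hence
$\gamma=e^{\eps\Delta z}$. Now use the identity
\[
\partial_x\big(|m_1|^2+\eps|m_2|^2\big)=4\eps\im\mu\,|m_2|^2 .
\]
For $\eps=1$ it gives $|e^{\Delta z}a|\le1$, so $\Delta\le T_*$. For $\eps=-1$
it gives $|e^{-\Delta z}a|\ge1$, so $\Delta=0$. This proves \eqref{masslaw}.

(b) The mass is constant on $[T_*,t]$. By \eqref{mass}, $v_2(x,\cdot)\to0$ in
$L^2(T_*,t)$ as $x\to-\infty$. Hence $H\to\Pi$ in $L^1(T_*,t)$, and the
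propagator from $T_*$ to $t$ tends to $e^{z(t-T_*)\Pi}$. By \eqref{ab},
\[
a(\mu,t)=a(\mu,T_*),\qquad b(\mu,t)=e^{i(t-T_*)/2\mu}b(\mu,T_*).
\]
Since $b(\cdot,t)$ is continuous at $\mu=0$, we must have $b(0,T_*)=0$. By (a),
this is possible only if $T_*=0$.
\end{proof}

For $n=1$ the two laws exchange the roles of the coefficients. Under
\eqref{law1} it is $a$ that is conserved, and under \eqref{law2} it is $b$.

\section{Localized Solutions of Coupled Klein--Gordon and Negative Order mKdV
Equations}

It remains to treat the case $b(0)=0$. We regard the second equation of
\eqref{gauge} as a Zakharov--Shabat system on the finite interval
$0\le t\le T$, with potential $p(x,\cdot)$. Only a small disc tangent to the
real axis at $\mu=0$ will enter, so eigenvalues and spectral singularities
cause no difficulty. In this section $\|\cdot\|$ and $\|\cdot\|_\infty$ are the
norms of $L^2(0,T)$ and $L^\infty(0,T)$.

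\begin{lemma}
For each $T$ there are $\delta,C>0$ and a smooth map $\mathcal N$ from the ball
$\|p\|\le\delta$ into $L^\infty(0,T)$ with the following properties.

\emph{(a)} For $j=0,1,2$, the $j$-th derivative of $\mathcal N$ at $p$ has norm
at most $C\|p\|^{3-j}$.

\emph{(b)} Let $p$ be continuous on $[0,T]$. Let $\nu$ solve
$\nu_t=(z\Pi-P)\nu$ and be bounded and analytic in a half-plane $\re z\ge\eta$.
Suppose that $\nu_1(0,z)$ is bounded away from zero there, and that
\[
w(z):=\frac{\nu_2(0,z)}{\nu_1(0,z)}=\int_0^\infty A(t)e^{-zt}dt,\qquad
e^{-\eta t}A\in L^2 .
\]
If $\|A\|<\delta/2$, then $\|p\|\le2\|A\|$ and $A=p+\mathcal N(p)$ on $(0,T)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the solution of the same system with $\varphi(T)=e_1$:
\[
\varphi_1=1-\eps\int_t^Tp^*\varphi_2\,dt_1,\qquad
\varphi_2=\int_t^Te^{-z(t_1-t)}p\,\varphi_1\,dt_1 .
\]
Iterating as in \eqref{series}, we find that $\varphi_1(0,z)-1$ and
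$\varphi_2(0,z)$ are the Laplace transforms of functions $h_1$ and $h_2$
supported in $[0,T]$. Here $h_1$ is a series in $p$ with terms of degrees
$2,4,\dots$, and $h_2-p$ is a series with terms of degrees $3,5,\dots$. The
ratio $\varphi_2(0,z)/\varphi_1(0,z)$ is the transform of
\[
h_2-h_1*h_2+h_1*h_1*h_2-\dots=:p+\mathcal N(p).
\]
The series $\mathcal N$ contains at most $2^j$ terms of each degree $j\ge3$.
Each of them is real-multilinear, and is dominated by a convolution of the
moduli of its $j$ arguments, some of them reflected. By Young's inequality, its
norm as a map from $(L^2)^j$ to $L^\infty$ is at most $T^{(j-2)/2}$. This
proves (a) for small $\delta$. The same constants serve for all shorter
intervals.

On exterior products of two vectors, $\Pi$ acts with eigenvalues $1$ and $2$.
Hence
\[
\partial_t|\nu\wedge\varphi|\ge(\re z-2|p|)\,|\nu\wedge\varphi| ,
\]
and so $\nu\wedge\varphi=O(e^{-T\re z})$ at $t=0$. It follows that
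$w-\varphi_2(0,z)/\varphi_1(0,z)=O(e^{-T\re z})$ for large $\re z$. By the
Paley--Wiener theorem, $A=p+\mathcal N(p)$ on $(0,T)$ whenever
$\|p\|\le\delta$.

Apply this on $(0,T')$ for $T'\le T$, and put $\rho(T')=\|p\|_{L^2(0,T')}$. As
long as $\rho\le\delta$, we get $\rho\le\|A\|+C\sqrt T\rho^3$. Choose $\delta$
with $C\sqrt T\delta^2\le1/2$. Then $\rho\le2\|A\|<\delta$ as long as
$\rho\le\delta$. Since $\rho$ is continuous and $\rho(0)=0$, this holds up to
$T'=T$.
\end{proof}

\begin{theorem}
Let $r_0$ be rapidly decreasing, and let
$b(\mu)/a(\mu)=\beta_d\mu^d+O(\mu^{d+1})$ as $\mu\to0$, where $d\ge1$ and
$\beta_d$ may be zero. Then, as $x\to-\infty$,
\begin{equation}\label{tail}
r(x,t)=\Big(\frac i2\Big)^d\beta_d\Big(\frac t{|x|}\Big)^{(d+1)/2}
J_{d+1}\big(2\sqrt{t|x|}\big)+O\big(|x|^{-d/2-5/4}\big),
\end{equation}
uniformly for $t$ in any bounded interval $[0,T]$.
\end{theorem}

Under the assumptions of [7], a tail of this kind is due to Li and Miller.

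\begin{proof}
Put $y=-x$. Since $b(0)=0$, we have $g(x,0)=g_-+O(y^{-\infty})$, where
$g_-=\diag(\alpha,D)$, $\alpha=a(0)$, $|\alpha|=1$ and $D$ is unitary. The
half-plane $\re z\ge\eta$ is the disc $|\mu-i/4\eta|\le1/4\eta$ without the
point $0$. Fix $\eta$ so large that $|a|\ge1/2$ in this disc. Let
$\nu=g^{-1}m$, and let $w=\nu_2/\nu_1$ at $t=0$.

\emph{Step 1: expansion of $w$.} Let $\mathcal E$ denote any function that is
$O(y^{-\infty})$ uniformly in the disc, together with its first derivative in
$\mu$. By \eqref{series}, at $t=0$,
\[
m_2=\int_x^\infty B_x(s)e^{2i\mu(s+y)}ds ,
\]
where $B-B_x$ consists of the terms with $x_1<x$. Hence all moments of
$|B-B_x|$ are $O(y^{-\infty})$. In the same way $m_1=a+\mathcal E$. Since
$\int B\,ds=0$ and all moments of $|B|$ are finite,
\[
m_2=e^{2i\mu y}F(\mu)+\mathcal E,\qquad
F(\mu)=\int_{-y/2}^\infty B(s)\big(e^{2i\mu s}-1\big)ds .
\]
Thus $|\nu_1|\ge1/4$ for large $y$, and
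$w=\alpha D^{-1}e^{2i\mu y}F/a+\mathcal E$. Both $w$ and $F$ vanish at $\mu=0$,
so the last error is $|\mu|\,O(y^{-\infty})$.

We have $|F^{(j)}(\mu)|\le C_je^{y\im\mu}$ and
$F^{(j)}(0)=b^{(j)}(0)+O(y^{-\infty})$. Let $\beta_j$ be the Taylor
coefficients of $b/a$ at $0$. Taylor's formula gives, for every $q>d$,
\[
w=\alpha D^{-1}e^{-y/z}\sum_{j=d}^{q-1}\beta_j\Big(\frac i{2z}\Big)^j
+O\big(|\mu|^qe^{-y\im\mu}+|\mu|\,y^{-q}\big).
\]
On the line $\re z=\eta$ we have $\im\mu=2\eta|\mu|^2$. So the remainder is
$O(|z|^{-1}y^{-(q-1)/2})$ there.

\emph{Step 2: the amplitude.} For fixed $x$ we have $w=O(1/z)$, so $w$ is the
Laplace transform of a function $A(x,t)$ as in Lemma 3. The function
$\mathsf J_j=(t/y)^{j/2}J_j(2\sqrt{ty})$ has the transform $z^{-j-1}e^{-y/z}$,
and
\[
|\mathsf J_j|\le C\,t^{j/2-1/4}y^{-j/2-1/4},\qquad
\mathcal I\mathsf J_j=\mathsf J_{j+1},\qquad\text{where }\ \mathcal I=\int_0^t .
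\]
By Plancherel's theorem,
\begin{equation}\label{Aexp}
\Big\|A-\alpha D^{-1}\sum_{j=d}^{q-1}(i/2)^j\beta_j\mathsf J_{j-1}\Big\|
=O\big(y^{-(q-1)/2}\big).
\end{equation}
In particular $\|A\|=O(y^{1/4-d/2})$, which tends to zero. By Lemma 3, for
large $y$,
\begin{equation}\label{Ap}
A=p+\mathcal N(p),\qquad \|p\|=O(y^{1/4-d/2}).
\end{equation}

\emph{Step 3: derivatives in $x$.} By \eqref{gauge},
\[
zw_x=\tilde H_{21}+(\tilde H_{22}-\tilde H_{11})w-w\,\tilde H_{12}w ,
\]
with $\tilde H$ taken at $t=0$. Inverting the Laplace transform, we get
\[
A_x=\tilde H_{21}+\mathcal I\big[(\tilde H_{22}-\tilde H_{11})A
-A*(\tilde H_{12}A)\big].
\]
Both $\tilde H-\Pi$ and $\tilde H_x$ are $O(y^{-\infty})$, because $g_-$
commutes with $\Pi$. Hence $A_x=\mathcal IA+O(y^{-\infty})$ and
$A_{xx}=\mathcal I^2A+O(y^{-\infty})$ in $L^\infty(0,T)$. Taking $q$ large in
\eqref{Aexp}, we obtain $\|A_x\|=O(y^{-1/4-d/2})$ and
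\begin{equation}\label{Axx}
\big\|A_{xx}-\alpha D^{-1}(i/2)^d\beta_d\mathsf J_{d+1}\big\|_\infty
=O(y^{-5/4-d/2}).
\end{equation}
By \eqref{px} we may differentiate \eqref{Ap} twice:
\[
A_x=p_x+\mathcal N'(p)p_x,\qquad
A_{xx}=p_{xx}+\mathcal N'(p)p_{xx}+\mathcal N''(p)(p_x,p_x).
\]
Lemma 3(a) gives first $\|p_x\|=O(y^{-1/4-d/2})$, and then
$\|p_{xx}\|=O(y^{-3/4-d/2})$. Therefore
\begin{equation}\label{pxx}
\|p_{xx}-A_{xx}\|_\infty=O(y^{-1/4-3d/2})=O(y^{-5/4-d/2}).
\end{equation}

\emph{Step 4: return to $r$.} From $g_t=gP$ we get
\[
g(x,t)=g_-\big(I+\mathcal IP+O(\|p\|^2)+O(y^{-\infty})\big).
\]
Insert this in \eqref{px}. The matrices $g_-^{-1}[\Pi,Q]g_-$ and $\mathcal IP$
are off-diagonal, so their commutator is block diagonal. Since
$\|p\|^2=O(y^{-1/2})$, it follows that
\[
p_{xx}=\alpha D^{-1}r+O\big(y^{-1/2}|r|\big).
\]
Together with \eqref{Axx} and \eqref{pxx}, this proves \eqref{tail}.
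\end{proof}

We can now state the main result.

\begin{theorem}
Let $r_0$ be any rapidly decreasing function with values in $\mathbb C^n$, and
let $r$ be the solution of \eqref{eq}. Exactly one of the following cases
occurs.

\emph{(i)} $b^{(j)}(0)=0$ for all $j\geq0$. Then $r(\cdot,t)$ is rapidly
decreasing for all $t\ge0$, and the law \eqref{law1} holds.

\emph{(ii)} $b$ has a zero of finite order $d\ge1$ at $\mu=0$. Then
$r(\cdot,t)$ is integrable for all $t\ge0$, the law \eqref{law1} holds, and for
every $t>0$
\[
0<\limsup_{x\to-\infty}|x|^{d/2+3/4}|r(x,t)|<\infty .
\]

\emph{(iii)} $b(0)\ne0$. Then $r(\cdot,t)$ is rapidly decreasing for
$0\le t\le T_*$, and is not integrable for any $t>T_*$. If $T_*>0$, the law
\eqref{law2} holds on $[0,T_*]$.
\end{theorem}

\begin{proof}
If $b(0)=0$, then $|a(0)|=1$ and $T_*=0$. In case (i), apply Theorem 3 with
arbitrarily large $d$ and $\beta_d=0$. In case (ii), apply it with
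$\beta_d\ne0$ and use the asymptotics of $J_{d+1}$. In both cases
$r=O(|x|^{-5/4})$ is integrable, so Theorem 2(b) gives \eqref{law1}. Case (iii)
follows from Theorem 2.
\end{proof}

\textbf{Examples.}

\textbf{a)} Consider the CKG equation, and put $\theta=-2\int_x^\infty r_0\,dx'$.
At $t=0$ the matrix $g$ is the rotation by the angle $\theta/2$, so
$b(0)=-\sin\int r_0\,dx$. Hence $r(\cdot,t)$ is integrable at a time $t>0$ if
and only if $\int r_0\,dx\in\pi\mathbb Z$ or $t\le T_*$. The second alternative
requires $\int r_0\,dx\in\frac\pi2+\pi\mathbb Z$.

Suppose that $\int r_0\,dx\in\pi\mathbb Z$. Differentiating the first equation
of \eqref{gauge} at $\mu=0$ gives $\beta_1=i\int\sin\theta\,dx$. Whatever
solitons are present, as $x\to-\infty$,
\[
r(x,t)=-\frac t{2|x|}J_2\big(2\sqrt{t|x|}\big)\int\sin\theta\,dx'
+O(|x|^{-7/4}).
\]
For the nmKdV equation, $\sin$ is replaced by $\sinh$. Its solution is
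integrable at a positive time if and only if $\int r_0\,dx=0$.

\textbf{b)} Cases (i) and (ii) occur for both signs and every $d$. Consider the
Banach space of continuous functions $r_0$ with $e^{\sqrt{|x|}}r_0$ bounded.
Since $|s|\le\max(|x_1|,|x_{2j+1}|)$ in \eqref{series}, the map $r_0\mapsto B$
is smooth on this space. Its derivative at zero is minus the identity, so every
small $B$ is attained. We may take for $b$ a small multiple of a polynomial
times $e^{-\mu^2}$, with a zero of any order at $0$. We may also take a
compactly supported Gevrey function of order less than $2$ that vanishes near
$0$.

\textbf{c)} The lifespan $T_*$ can be positive, and the law \eqref{law2} can be
nontrivial. Let $\eps=1$ and $T_0>0$. Let $\xi:[0,T_0]\to\mathbb C^n$ be any
smooth curve of unit vectors that satisfies $\xi^*\xi_t=0$ and is constant near
the endpoints. We construct a rapidly decreasing solution on $[0,T_0]$ with
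$b(0,t)=\xi(t)$.

Put $T=T_0+1$. Choose a smooth real function $\vartheta$ on $[0,1]$ that equals
$0$ near $0$, equals $\pi/2$ near $1$, and has $\int_0^1\sin2\vartheta\,dt=0$.
Define
\[
\zeta=\begin{pmatrix}\cos\vartheta\\ \xi(T_0)\sin\vartheta\end{pmatrix}
\ \text{ on }[0,1],\qquad
\zeta=\begin{pmatrix}0\\ \xi(T-t)\end{pmatrix}\ \text{ on }[1,T].
\]
Define $g(0,t)$ by $g_t=(\zeta_t\zeta^*-\zeta\zeta_t^*)g$ and $g(0,0)=I$. Then
$g(0,t)e_1=\zeta$. The matrix $P(0,t)$ is off-diagonal, with
$p(0,\cdot)\in C_c^\infty(0,T)$.

With this boundary value and with $r(x,0)=0$, solve $g_x=Qg$,
$r_t=\bar v_1v_2$ in the strip $x\le0$, $0\le t\le T$. The solution is global,
because $|r_t|\le1$. Let $\nu$ be the solution of the compatible system
\eqref{gauge} that equals, at $x=0$, the function $\varphi$ from the proof of
Lemma 3. Since $g(x,0)=I$,
\[
w=e^{x/z}\varphi_2(0,z)/\varphi_1(0,z).
\]
A translation of $p(0,\cdot)$ translates the kernel $h_2$ by the same amount.
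Hence $h_2\in C_c^\infty(0,T)$, and $\varphi_2(0,z)=O(|z|^{-\infty})$. For
large $\eta$ and every $q$ we get $|w|\le C_q|z|^{-q}e^{-\eta|x|/|z|^2}$ on the
line $\re z=\eta$. Therefore $\|A\|=O(|x|^{-\infty})$. By Lemma 3, $\|p\|$ is
$O(|x|^{-\infty})$, and so are $g-I$, $r_t$ and $r$, uniformly in $t$.

For $0\le t\le T_0$ now put
\[
\hat r(x,t)=-r(-x,T-t)\quad(x\ge0),\qquad \hat r(x,t)=0\quad(x<0).
\]
This function is continuous, because
$r(0,T-t)=\frac12\xi(T_0)\int_0^1\sin2\vartheta\,dt=0$. Its vector $\hat v$
equals $v(-x,T-t)$ for $x\ge0$, and it equals the column $(0,\xi(t))$ for
$x\le0$. So $\hat r$ satisfies \eqref{first} on the whole axis, is rapidly
decreasing, and has $b(0,t)=\xi(t)$. By Theorem 4, $T_*\ge T_0$.

For $n=1$ and $\xi=1$ this is a real solution of CKG. It stays rapidly
decreasing while its mass decreases at unit rate, and it ceases to be
integrable right after the finite time $T_*$.

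\section{Conclusion}

For the negative first order AKNS equations, including CKG and nmKdV, the GLM
equation solves the Cauchy problem for all rapidly decreasing data. The times
at which the solution is integrable are determined by the behaviour of $a$ and
$b$ at the single point $\mu=0$. At those times the scattering data follow one
of the two laws \eqref{law1} and \eqref{law2}. When $b(0)=0$, the exact spatial
decay is also known, with any configuration of eigenvalues and spectral
singularities. For $b(0)\ne0$ and $t>T_*$ we have proved the loss of
integrability and the mass law, but no asymptotic formula for the tail. The
case $a(0)=0$ of that problem lies outside the assumptions of [7] and is not
settled here.

\end{document}
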